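\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pa}{\partial}
\newcommand{\ka}{\kappa}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}

\title{Regular Solitons of Constrained KP Hierarchies\\ and Their Conserved Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which solitons produced by the vertex operators of
$\widehat{sl}(M+K+1)$ are real and free of singularities under all flows of the
constrained KP hierarchy. The result holds for all $M$, all $K\ge1$ and any
number of vertex operators, whose positions may be complex and may coalesce.
We then find all values that the conserved charges take on these solitons.
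They are signed power sums of real numbers, and the signs form a Dyck path which
touches the axis at zero and has at most $M$ peaks. For $M=1$ all regular
tau-functions are listed, and the case $M=K=1$ is compared with the known examples.
\end{abstract}

\section{Introduction}

The subject of this paper is the constrained KP hierarchy in its
Drinfeld--Sokolov form (\cite{AFGZ1,AFGZ2}). Put $n=K+1\ge2$ and $\pa=\pa/\pa x$.
Let $e_{ij}$ be the matrix units of size $M+n$, $\lambda$ the loop parameter and
$\hat c$ the central element of $\widehat{sl}(M+n)$. The linear problem is
\begin{equation}
(\pa-A-E)\Psi=0,\qquad
E=\sum_{a=1}^{K}e_{M+a,M+a+1}+\lambda\,e_{M+n,M+1},
\label{lax}
\end{equation}
with the potential
\[
A=\sum_{i=1}^M(q_ie_{i,M+1}+r_ie_{M+1,i})
+\sum_{a=1}^KU_{M+a}(e_{M+a,M+a}-e_{M+a+1,M+a+1})+\nu\hat c .
\]
The time $t_N$ belongs to the traceless part of $E^N$, and $t_1=x$. Only finitely
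many times are non-zero at once.

Solitons come from dressing the vacuum (\cite{FMS}). Let $h$ be a product of
exponentials of eigenvectors of the flows, and put
$h(t)=e^{\sum t_NE^N}h\,e^{-\sum t_NE^N}$. For $a=1,\dots,n$ let $|a\rangle$ be the
highest weight vector of fundamental weight $\Lambda_{M+a}$, where
$\Lambda_{M+n}=\Lambda_0$. Then a solution of the hierarchy is given by
(\cite{AFGZ2}, eqs.~(34)--(36))
\begin{gather}
\tau_a=\langle a|h(t)|a\rangle,\qquad \nu=-\pa\ln\tau_n,\qquad
U_{M+a}=\pa\ln(\tau_a/\tau_n),\label{fields}\\
r_i=\langle1|e_{i,M+2}\,h(t)|1\rangle/\tau_1,\qquad
q_i=-\langle n|\lambda e_{M+n,i}\,h(t)|n\rangle/\tau_n .\label{qr}
\end{gather}
Aratyn, Ferreira, Gomes and Zimerman (\cite{AFGZ1}) realized the eigenvectors as
vertex operators and computed two examples with $M=K=1$. One example always has a
pole at real times, and the other has one for some real values of its parameters.

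We call a solution \emph{regular} if the $U_{M+a}$, and $\nu$ up to an additive
constant, are real and finite at all real times. Our aim is to find all regular
solitons and the values they give to the charges
\begin{equation}
H_N=-\int_{-\infty}^{\infty}\pa_{t_N}\nu\,dx ,\qquad N=1,2,\dots
\label{charges}
\end{equation}
The densities $\pa\,\pa_{t_N}\ln\tau_n$ in \eqref{charges} are the usual KP
Hamiltonian densities.

Determinant solutions of constrained hierarchies are well understood when
singularities are allowed (\cite{OS,HvdL,WL,ZCG}). Regularity has been settled for
neighbouring hierarchies. A KP soliton with real simple exponents is regular exactly
when it comes from the totally nonnegative Grassmannian (\cite{KW}). The closest
result to ours is the classification of regular solitons of the Gelfand--Dickey
reductions, the scalar form of the case $M=0$, by non-crossing permutations
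(\cite{HKL}; see also \cite{Hu}). The unconstrained modified KP equation and the BKP
hierarchy are treated in \cite{LL} and \cite{HHL}. We know of no such classification
for general $M$, where positivity has to be combined with a bound on a rank.

We go beyond these works in two respects. First, we do not assume that the exponents
are real and simple. We prove that regularity forces this, so that the classification
in Theorem~\ref{thm:reg} covers complex and coalescing vertex operators. Second, in
Theorem~\ref{thm:main} we find exactly how many pairs $q_i,r_i$ are needed to carry
given charges on a regular soliton. The number is that of the peaks of a Dyck path read
off from the charges, whatever the value of $K$.

Section 2 recalls the vertex operators in fermionic form, and section 3 evaluates
their products. Section 4 classifies the regular solitons, and section 5 their
charges. Section 6 treats $M=1$ and then $M=K=1$. Three Wronskian identities are
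collected in the appendix.

\section{Vertex Operators for the Intermediate Gradation}

We use the fermionic form of the level one representations (\cite{tKvdL}), which
takes care of all cocycle signs. In the semi-infinite wedge space of
$\mathbb C^{M+n}[\lambda,\lambda^{-1}]$, let $\psi_{ns+b-1}$ create the vector
$\lambda^{-s}e_{M+b}$ ($1\le b\le n$), and let $\chi^i_s$ create
$\lambda^{-s-1}e_i$ ($1\le i\le M$). A star denotes the corresponding annihilator.
In the state $|a\rangle$ the occupied modes are the $\psi_j$ with $j<a$ and the
$\chi^i_s$ with $s<0$.

Put $\psi(z)=\sum\psi_jz^j$ and $\psi^*(z)=\sum\psi^*_jz^{-j-1}$, and define
$\chi^i(\lambda)$, $\chi^{i*}(\lambda)$ in the same way. The contractions are
\begin{equation}
\langle a|\psi(p)\psi^*(w)|a\rangle=\frac{(p/w)^a}{p-w},\qquad
\langle a|\chi^i(\lambda)\chi^{j*}(\lambda')|a\rangle=\frac{\delta_{ij}}{\lambda-\lambda'} .
\label{wick}
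\end{equation}
The element $E^N$ acts as $\sum_j\psi_{j-N}\psi_j^*$. Hence the flows fix $\chi$ and
$\chi^*$, and multiply $\psi(p)$ by $\phi_p$ and $\psi^*(w)$ by $1/\phi_w$, where
\[
\phi_z=\exp\sum_{N\ge1}t_Nz^N .
\]

There are three families of vertex operators. Each operator sits at a point
$\lambda\ne0$, and $c,d$ denote vectors in $\mathbb C^M$.

\medskip\noindent
1) \emph{Homogeneous operators:} $(c\cdot\chi(\lambda))\,(d\cdot\chi^*(\lambda))$ with
$c\cdot d=0$.

\smallskip\noindent
2) \emph{Principal operators:} multiples of $\psi(p)\psi^*(w)$ with $p^n=w^n=\lambda$,
$p\ne w$.

\smallskip\noindent
3) \emph{Border operators:} $\psi(p)\,d\cdot\chi^*(\lambda)$ with $p^n=\lambda$, and
$c\cdot\chi(\lambda)\,\psi^*(w)$ with $w^n=\lambda$.

\medskip\noindent
When $c,d$ are multiples of basis vectors, these are the step operators of
\cite{AFGZ1} up to normalization and labelling. Each has square zero, so we consider
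\begin{equation}
h=\prod_{s=1}^R(1+\eta_s\eta_s^*),
\label{h}
\end{equation}
where $\eta_s\eta^*_s$ is a vertex operator at $\lambda_s$ with vectors $c_s,d_s$.
A vector that does not occur is set to zero.

As usual, matrix elements of \eqref{h} are defined by rational continuation in the
positions. We require that no contraction have a pole: no argument of a $\psi$ equals
an argument of a $\psi^*$, and $c_s\cdot d_u=0$ whenever $\lambda_s=\lambda_u$. This is
automatic when the $\lambda_s$ are distinct. By a \emph{soliton} we mean the solution
\eqref{fields}, \eqref{qr} for such a product, with tau-functions not identically zero.

\section{Products of Vertex Operators; Tau Functions}

Let $p_i$ be the distinct arguments of the fields $\psi$ in \eqref{h}, and
$w_1,\dots,w_k$ those of the fields $\psi^*$. Let $\alpha_{si}$ be the coefficient of
$\psi(p_i)$ in $\eta_s$, and $\beta_{js}$ that of $\psi^*(w_j)$ in $\eta_s^*$. Define
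\[
X_{su}=\delta_{su}+\frac{c_s\cdot d_u}{\lambda_s-\lambda_u},\qquad
(C_a)_{ij}=\frac{(p_i/w_j)^a}{p_i-w_j}\,\frac{\phi_{p_i}}{\phi_{w_j}},
\]
omitting the fraction in $X_{su}$ when $\lambda_s=\lambda_u$. By Wick's theorem each
term in the expansion of \eqref{h} contributes a principal minor of the matrix of
contractions \eqref{wick}. Their sum is
\begin{equation}
\tau_a=\det(X+\alpha C_a\beta).
\label{det}
\end{equation}

We rewrite \eqref{det} as a Wronskian. Let $\cQ$ be the span of the functions
$\pa_z^j\phi_z|_{z=\ka}$ with $j\ge0$ and $\ka\in\mathbb C\setminus\{0\}$. We call the
$\ka$'s \emph{exponents}. On $\cQ$ the operator $\pa$ is invertible and
$\pa_{t_N}=\pa^N$. An element of $\cQ$ is determined by its restriction to
$t_2=t_3=\dots=0$. For a finite dimensional $V\subset\cQ$, let $\Wr(V)$ be the
Wronskian in $x$ of a basis, and put
\[
\delta(V)=\dim(V+\pa^nV)-\dim V .
\]
The inequality $\delta(V)\le M$ is the condition of Oevel and Strampp for a Wronskian
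to solve the scalar constrained hierarchy (\cite{OS,HvdL}). The next proposition is its
counterpart for the products \eqref{h} (compare also \cite{WL}).

\begin{proposition}\label{prop:wr}
For every soliton there is a space $V$ of linear combinations of the $\phi_\ka$, with
$\delta(V)\le M$, such that
\begin{equation}
\tau_a={\rm const}_a\;e^{\ell(t)}\,\Wr(\pa^aV),\qquad a=1,\dots,n,
\label{wr}
\end{equation}
where $\ell$ is linear and independent of $a$. Conversely, every such $V$ comes from a
product of border and principal operators.
\end{proposition}

\begin{proof}
Write $\mathsf p,\mathsf w,\mathsf L$ for the diagonal matrices of the
$p_i,w_j,\lambda_s$. Put $\varpi(z)=\prod_j(z-w_j)$ and $\varpi_l(z)=\varpi(z)/(z-w_l)$.
To a matrix $B$ attach the space $V_B$ with basis
\begin{equation}
f_j=\phi_{w_j}+\sum_i\frac{\varpi'(w_j)}{\varpi(p_i)}B_{ji}\,\phi_{p_i},\qquad j=1,\dots,k.
\label{fj}
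\end{equation}
Then $\varpi_l(\pa)\pa^af_j=\varpi'(w_j)\,(1+BC_a)_{jl}\,w_l^a\phi_{w_l}$. The $\varpi_l$
form a basis of the polynomials of degree less than $k$, so
\begin{equation}
\Wr(\pa^af_1,\dots,\pa^af_k)={\rm const}\cdot\det(1+BC_a)\prod_lw_l^a\phi_{w_l},
\label{gram}
\end{equation}
with a non-zero constant depending only on the $w_j$. The functions $(\pa^n-w_j^n)f_j$
lie in the span of the $\phi_{p_i}$, which meets $V_B$ trivially. Hence
\begin{equation}
\delta(V_B)=\rank(B\mathsf p^n-\mathsf w^nB).
\label{disp}
\end{equation}

Suppose that $X$ is invertible and take $B=\beta X^{-1}\alpha$. Then
$\tau_a=\det X\det(1+BC_a)$. From $\mathsf L\alpha=\alpha\mathsf p^n$ and
$\beta\mathsf L=\mathsf w^n\beta$ we get
\[
B\mathsf p^n-\mathsf w^nB=\beta X^{-1}[\mathsf L,X]X^{-1}\alpha .
\]
Since $[\mathsf L,X]_{su}=c_s\cdot d_u$, the rank is at most $M$.

If $X$ is singular, replace it by $X+\epsilon$, which has the same commutator with
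$\mathsf L$. For small $\epsilon\ne0$ we obtain spaces $V_\epsilon$ with
$\delta(V_\epsilon)\le M$. Let $\pi(\epsilon)$ be $\det(X+\epsilon)$ times the vector
of maximal minors of the basis \eqref{fj}. Comparing coefficients of exponentials in
\eqref{det}, \eqref{gram} and \eqref{A1} shows that $\pi(\epsilon)$ is polynomial in
$\epsilon$. Also $\pi(0)\neq0$, since the $\tau_a$ do not vanish identically. So
$\pi(0)$ is the Pl\"ucker vector of $V=\lim V_\epsilon$, which satisfies \eqref{wr}.
The condition $\delta\le M$ is closed and passes to the limit.

Conversely, row reduction writes any given $V$ as $V_B$. By \eqref{disp} there are
$c_j,d_i\in\mathbb C^M$ with $c_j\cdot d_i=(p_i^n-w_j^n)B_{ji}$. Take
\begin{equation}
\begin{split}
h={}&\prod_i\bigl(1+\psi(p_i)\,d_i\cdot\chi^*(p_i^n)\bigr)
\prod_j\bigl(1+c_j\cdot\chi(w_j^n)\,\psi^*(w_j)\bigr)\\
&\times\prod_{p_i^n=w_j^n}\bigl(1+B_{ji}\,\psi(p_i)\psi^*(w_j)\bigr).
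\end{split}
\label{normal}
\end{equation}
No contraction has a pole, because $c_j\cdot d_i=0$ when $p_i^n=w_j^n$. Here $X=1+S$,
where $S$ has entries only in rows of the second product and columns of the first.
Thus $S^2=0$ and $\beta X^{-1}\alpha=\beta\alpha-\beta S\alpha$. The first term gives
the entries $B_{ji}$ with $p_i^n=w_j^n$, and the second gives all the others.
\end{proof}

We also want to allow vertex operators to coalesce. We call a solution a
\emph{generalized soliton} if $\nu$ and the $U_{M+a}$ are given by \eqref{fields} and
\eqref{wr} for some $V\subset\cQ$ with $\delta(V)\le M$. When exponents merge at
non-zero points, the limits of the spaces in Proposition~\ref{prop:wr} are of this kind.

If $\phi_\ka\in V$, we may replace $V$ by $(\pa-\ka)V$. By \eqref{A3} this changes only
$\ell$ and the constants in \eqref{wr}. It preserves $\delta$, since $V$ and
$V+\pa^nV$ both lose one dimension. We may therefore always take $V$ \emph{reduced},
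meaning that it contains no $\phi_\ka$.

\section{The Regular Solitons}

\subsection{Complex and Multiple Exponents}

Conjugate pairs of exponents and polynomial factors can both give real fields.
Complex exponents also occur in every principal operator once $K\ge2$. The following
lemma excludes all of them. It concerns a single KP tau-function and does not use the
constraint. For smooth spectral curves the corresponding question was answered by
Dubrovin and Natanzon (\cite{DN}).

\begin{lemma}\label{lem:real}
Let $V\subset\cQ$ be reduced and $T=\Wr(V)$. Suppose that, at real times, $T$ has no
zeros and $\pa\ln T$ is real up to an additive constant. Then $V$ is spanned by real
linear combinations of functions $\phi_\ka$ with real $\ka$.
\end{lemma}

\begin{proof}
\emph{Step 1: $V$ has a real basis.} Let $P(z,t)$ be the monic polynomial \eqref{A2},
and $\bar P$ the polynomial with conjugate coefficients. By \eqref{A2}, the
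coefficients of $\pa P/P$ as a series in $1/z$ are real combinations of derivatives of
$\pa\ln T$ of positive order. They are therefore real. So at $t_2=t_3=\dots=0$ the
ratio $P/\bar P$ is a rational function of $z$ independent of $x$.

A zero $\ka$ of this ratio would give $P(\ka,x)=0$ for all $x$, that is,
$\phi_\ka\in V$. Thus the ratio has no zeros. It equals $1$ at infinity, so
$P=\bar P$. The differential operator with symbol $P$ is real and has kernel $V$.
Hence $V$ has a real basis $f=(f_1,\dots,f_k)$, and we may assume $T=\Wr(f)>0$.

\emph{Step 2: perturbations of rank one and two.} For a real polynomial $g$, the
operator $e^{g(\pa)}$ acts on $\cQ$ as a real translation of the times multiplied by
a positive number. Consequently
\begin{equation}
\Wr(e^{g(\pa)}f)>0\quad\text{at all real times.}
\label{pos}
\end{equation}
Let $\mathcal U\supset V$ be spanned by the $\pa_z^j\phi_z|_{z=\ka}$ with $j<m_\ka$,
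where the multiplicities $m_\ka$ are as small as possible. Suppose that some $\ka$
with $m_\ka\ge1$ is non-real or has $m_\ka\ge2$. Let $\Pi_\ka$ be the spectral
projector of $\pa$ on $\mathcal U$, and put
\[
\cN=(\pa-\ka)^{m_\ka-1}\Pi_\ka .
\]
This is a polynomial in $\pa$ with image $\mathbb C\phi_\ka$, and $\cN V\ne0$ by
minimality. We shall prove $\cN V\subset V$. That gives $\phi_\ka\in V$, a
contradiction. We use the fact, noted after \eqref{A2}, that spaces with proportional
Wronskians and equal dimensions coincide.

Let $\ka$ be real, so that $m_\ka\ge2$. Then $1+s\cN=e^{s\cN}$ is of the form
$e^{g(\pa)}$ for all real $s$. As $\cN$ has rank one, $\Wr((1+s\cN)f)$ is an affine
function of $s$. By \eqref{pos} it is constant in $s$. Hence $(1+\cN)V=V$, as required.

Let $\ka$ be non-real, and let $\bar\cN$ be the conjugate operator, attached to
$\bar\ka$. Put $\Theta_s=1+s\cN+\bar s\bar\cN$. If $m_\ka\ge2$, then
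$\Theta_s=\exp(s\cN+\bar s\bar\cN)$ for all $s\in\mathbb C$. If $m_\ka=1$, then
$\Theta_s=\exp(\zeta\cN+\bar\zeta\bar\cN)$ with $e^\zeta=1+s$, for all $s\ne-1$. So
\eqref{pos} applies to $\Theta_s$ for these values of $s$.

Fix real times, and let $W=(\pa^{l-1}f_j)$ be the real, invertible Wronskian matrix.
Write $\cN f_j=u_j\phi_\ka$ and $v_l=\ka^{l-1}\phi_\ka$. The Wronskian matrix of
$\Theta_sf$ is $W+suv^T+\bar s\bar u\bar v^T$, and therefore
\begin{equation}
\frac{\Wr(\Theta_sf)}{\Wr(f)}=|1+s\theta|^2-|s|^2|\theta'|^2,\qquad
\theta=v^TW^{-1}u,\quad\theta'=\bar v^TW^{-1}u .
\label{ranktwo}
\end{equation}
If $\theta=0$, positivity at large $s$ gives $\theta'=0$. If $\theta\ne0$, the right
side is not positive at $s=-1/\theta$, so this must be the excluded value. Then
$m_\ka=1$ and $\theta=1$, and letting $s\to-1$ gives $\theta'=0$ again.

Thus $\theta'=0$ and $\theta\in\{0,1\}$ at all real times. By continuity $\theta$ is
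constant, so the ratio \eqref{ranktwo} does not depend on the times. It follows that
$\Theta_sV=V$. Taking $s=1$ and $s=\sqrt{-1}$ gives $\cN V\subset V$.
\end{proof}

\subsection{Real Exponents}

Consider a space with a basis $f_j=\sum_i\Gamma_{ji}\phi_{\ka_i}$, where
$\ka_1<\dots<\ka_m$ are real and non-zero and $\Gamma$ is real with no zero column.
The space is \emph{totally nonnegative} if the non-zero maximal minors
$\Gamma_I$ all have the same sign. We call $V$ \emph{split nonnegative} if
$V=V_-\oplus V_+$, where $V_-$ and $V_+$ are totally nonnegative and involve only
negative and only positive exponents respectively. Either summand may be zero. Such a
$V$ is itself totally nonnegative, as its matrix is block diagonal. When $\Gamma$ is in
reduced row echelon form, we label its rows by their pivot columns.

\begin{theorem}\label{thm:reg}
A generalized soliton with reduced space $V$ is regular if and only if $V$ is split
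nonnegative. Every split nonnegative $V$ with
\[
\delta(V_-)+\delta(V_+)\le M
\]
comes from a product of real border operators alone. For that product the fields
$q_i,r_i$ are also real and finite at all real times.
\end{theorem}

\begin{proof}
Put $T_a=\Wr(\pa^aV)$. Up to a constant, $\pa\ln T_a$ equals $U_{M+a}-\nu$ for $a<n$
and $-\nu$ for $a=n$. At fixed $t_2,t_3,\dots$ the function $T_a$ is analytic in $x$
and not identically zero, so each of its zeros is a pole of $\pa\ln T_a$. For a regular
solution, then, no $T_a$ vanishes at real times. Lemma~\ref{lem:real}, applied to the
reduced space $\pa^nV$, shows that $V$ is described by real $\ka_i$ and a real
matrix $\Gamma$.

Next we use the standard dominance argument (compare \cite{KW,HHL}). The $m$ linear
forms $\ln\phi_{\ka_i}$ are independent, so each non-zero term of \eqref{A1} dominates
the sum at suitable real times. Thus $T_a$ has no real zero if and only if the non-zero
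numbers $\Gamma_I\prod_{i\in I}\ka_i^a$ have one sign.

For $a=2$ this says that $V$ is totally nonnegative. For $a=1$ it then says that
$\prod_{i\in I}\ka_i$ has the same sign for all $I$ with $\Gamma_I\ne0$. In echelon form,
an entry $\Gamma_{ij}$ in a non-pivot column is, up to sign, the minor obtained by
exchanging the pivot $i$ for $j$. So $\Gamma_{ij}\ne0$ implies $\ka_i\ka_j>0$. The matrix
is block diagonal, and $V$ is split nonnegative.

Conversely, if $V$ is split nonnegative, every $I$ with $\Gamma_I\ne0$ contains exactly
$\dim V_-$ negative exponents. All terms of each $T_a$ then have one sign, and the
solution is regular.

Finally, $\delta(V)=\delta(V_-)+\delta(V_+)$. In \eqref{normal} take the pivot exponents
as the $w_j$ and the others as the $p_i$, and choose $c_j,d_i$ real. If $p_i^n=w_j^n$,
then $p_i=-w_j$, so $B_{ji}=0$ and the principal factors drop out. By Wick's theorem the
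numerators in \eqref{qr} are real finite sums of exponentials, and the denominators
have no real zeros.
\end{proof}

The theorem classifies the tau-functions, and with them $\nu$ and the $U_{M+a}$. It does
not single out $q_i,r_i$, which can for instance be rotated by $GL(M)$.

\section{The Charges of Regular Solitons}

It remains to see how the rank condition of Theorem~\ref{thm:reg} interacts with
positivity. We first bound $\delta$ from below, and then construct solutions which
attain the bound.

\subsection{A Lower Bound for the Number of Components}

Let $I$ be the pivot set of $\Gamma$. We call an index $e<m$ a \emph{corner} if $e\in I$
and $e+1\notin I$.

\begin{lemma}\label{lem:corner}
A non-zero, reduced, split nonnegative space $V$ has at least one and at most
$\delta(V)$ corners.
\end{lemma}

\begin{proof}
Take $\Gamma$ in reduced row echelon form, so that all its maximal minors are
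nonnegative. We have $1\in I$ because no column is zero, and $m\notin I$ because $V$ is
reduced. So a corner exists.

We claim that $\Gamma_{e,e+1}\ne0$ at every corner $e$. (This reflects the defining rule
of Postnikov's Le-diagrams \cite{Po}.) Suppose the entry vanishes. Column $e+1$ is
non-zero, so $\Gamma_{i,e+1}\ne0$ for a pivot $i<e$. The space is reduced, so
$\Gamma_{ej}\ne0$ for a non-pivot $j>e+1$. Write $[b,b']$ for the minor on the columns
$(I\setminus\{i,e\})\cup\{b,b'\}$. In the Pl\"ucker relation
\[
[i,e+1]\,[e,j]=[i,e]\,[e+1,j]+[i,j]\,[e,e+1]
\]
the left side is zero, since $[i,e+1]=|\Gamma_{e,e+1}|$. The last term is
$|\Gamma_{ej}\Gamma_{i,e+1}|>0$ and the remaining term is nonnegative. This
contradiction proves the claim.

As in \eqref{disp}, $\delta(V)$ is the rank of the matrix
\begin{equation}
Z_{ij}=(\ka_j^n-\ka_i^n)\,\Gamma_{ij},\qquad i\in I,\quad j\notin I .
\label{Z}
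\end{equation}
Keep the rows $e$ and the columns $e+1$, where $e$ runs over the corners. The echelon
form makes this submatrix triangular. Since $\Gamma_{e,e+1}\ne0$, the exponents $\ka_e$
and $\ka_{e+1}$ have the same sign, so their $n$-th powers differ. All diagonal entries
are therefore non-zero.
\end{proof}

\subsection{Non-crossing Solutions}

A partition of $\{1,\dots,m\}$ is \emph{non-crossing} if there are no $i<j<i'<j'$ with
$i,i'$ in one block and $j,j'$ in another. Equivalently, its blocks can be removed one
at a time, each being consecutive among the indices that remain. Non-crossing sums are
known to preserve total nonnegativity (\cite{ARW,HKL}). We apply this to Vandermonde
blocks, each of which has $\delta=1$.

\begin{lemma}\label{lem:nc}
Let $\ka_1<\dots<\ka_m$ be real and non-zero. Let $S_1,\dots,S_\mu$, with $\mu\le M$, be a
non-crossing partition in which each block contains exponents of one sign. Choose
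integers $0<k_b<|S_b|$ and weights $\gamma_i>0$. Then, up to the factors allowed in
\eqref{wr}, the sums
\begin{equation}
\tau_a=\sum_I\ \prod_{b=1}^\mu\ \prod_{\substack{i<j\\ i,j\in I\cap S_b}}|\ka_j^n-\ka_i^n|
\prod_{\substack{i<j\\ i,j\in I}}(\ka_j-\ka_i)\ \prod_{i\in I}\gamma_i|\ka_i|^a\phi_{\ka_i}
\label{nc}
\end{equation}
are the tau-functions of a regular soliton. Here $I$ runs over the sets with
$|I\cap S_b|=k_b$ for all $b$.
\end{lemma}

\begin{proof}
To $S_b$ attach the matrix $(\gamma_i\ka_i^{ns})$ with rows $0\le s<k_b$ and columns
$i\in S_b$. The numbers $\ka_i^n$ are strictly monotone on $S_b$. Hence the maximal minors,
which are weighted Vandermonde determinants, are non-zero and of one sign. Applying
$\pa^n$ adds just the row $s=k_b$, so the block has $\delta=1$.

Assemble the blocks in the reverse order of their removal. When $S_b$ is inserted, put
its rows last and multiply the columns already present to its right by $(-1)^{k_b}$.
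This cancels the sign from moving its $k_b$ chosen columns to the end of a minor. Each
non-zero maximal minor is then the product of the minors of the blocks. Changing signs
of columns does not affect $\delta$. The resulting space is split nonnegative with
$\delta=\mu$, and Theorem~\ref{thm:reg} and \eqref{A1} give \eqref{nc}.
\end{proof}

\subsection{Dyck Paths}

In a sequence of signs $\sigma_1,\dots,\sigma_{2g}$, a \emph{peak} is an index $l$ with
$\sigma_l=+1$ and $\sigma_{l+1}=-1$. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $M\ge0$ and $K\ge1$. Numbers $H_1,H_2,\dots$ are the charges of a regular generalized
soliton of the hierarchy \eqref{lax} if and only if
\begin{equation}
H_N=-\sum_{l=1}^{2g}\sigma_l\,\rho_l^N\qquad\text{for all }N\ge1,
\label{HN}
\end{equation}
where $g\ge0$, the numbers $\rho_1<\dots<\rho_{2g}$ are real and non-zero, and the signs
$\sigma_l=\pm1$ satisfy the following conditions.
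\begin{enumerate}
\item[(i)] They form a Dyck path: their partial sums are nonnegative and their total is zero.
\item[(ii)] The path touches the axis at zero: $\sum_{\rho_l<0}\sigma_l=0$.
\item[(iii)] The path has at most $M$ peaks.
\end{enumerate}
All these charges are attained by solitons of the form \eqref{nc}.
\end{theorem}

\begin{proof}
\emph{Necessity.} By Theorem~\ref{thm:reg} the reduced space $V$ is split nonnegative.
Let $I$ be its pivot set, and $J$ the pivot set obtained by reading the columns from
right to left. The number $|I\cap\{1,\dots,s\}|$ is the rank of the first $s$ columns, so
\begin{equation}
|I'\cap\{1,\dots,s\}|\le|I\cap\{1,\dots,s\}|\qquad\text{whenever }\Gamma_{I'}\ne0 .
\label{gale}
\end{equation}
Among such sets $I'$, therefore, $I$ is the unique one minimizing $\sum_{i\in I'}\ka_i$.
Likewise $J$ is the unique one maximizing it. These two terms dominate \eqref{A1} as
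$x\to-\infty$ and $x\to+\infty$ respectively, and
\[
H_N=\bigl[\pa_{t_N}\ln\tau_n\bigr]_{x=-\infty}^{x=+\infty}
=\sum_{j\in J}\ka_j^N-\sum_{i\in I}\ka_i^N .
\]
This is \eqref{HN}, with $\sigma=+1$ on $I\setminus J$ and $\sigma=-1$ on $J\setminus I$.

Condition (i) follows from \eqref{gale} with $I'=J$ and from $|I|=|J|$. Condition (ii)
holds because $I$ and $J$ both contain $\dim V_-$ negative exponents. A peak consists of
indices $i<j$ with $i\in I$ and $j\notin I$, so there is a corner $e$ with $i\le e<j$.
Different peaks give disjoint intervals $[i,j]$ and hence different corners.
Lemma~\ref{lem:corner} bounds their number by $\delta(V)\le M$, which is (iii).

\emph{Sufficiency.} For $g=0$ take the vacuum. Otherwise let the path have $\mu\le M$
peaks. Choose one, and take the largest $k$ for which it is the centre of $k$ plus signs
followed by $k$ minus signs. Make these $2k$ indices a block. The path has positive height
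between any two consecutive steps of the block. By (ii), the $\rho_l$ in the block
therefore have one sign.

Delete the block. Conditions (i) and (ii) still hold, and the other peaks survive. No
new peak appears, since a plus on the left of the block together with a minus on its
right would contradict the maximality of $k$. Exactly $\mu-1$ peaks remain. A non-empty
Dyck path has a peak, so $\mu$ deletions exhaust the path.

We obtain a non-crossing partition into $\mu$ blocks. Apply Lemma~\ref{lem:nc} with
$\ka_l=\rho_l$ and $k_b=|S_b|/2$. The dominant term of \eqref{nc} takes the lower half of
each block as $x\to-\infty$ and the upper half as $x\to+\infty$. These are the indices
with $\sigma=+1$ and with $\sigma=-1$, so the charges are \eqref{HN}.
\end{proof}

The data in \eqref{HN} are determined by the charges, since
$\sum_NH_Nz^{-N}=-\sum_l\sigma_l\rho_l/(z-\rho_l)$. Thus the number of peaks is the least
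$M$ for which given charges are carried by a regular soliton. For fixed
$0<\rho_1<\dots<\rho_{2g}$, the number of sign patterns with least value $M=\mu$ is the
number of Dyck paths with $\mu$ peaks. This is the Narayana number (\cite{St})
\[
\frac1g\binom g\mu\binom g{\mu-1}.
\]

Condition (iii) does not follow from the rank condition alone. Take eight positive
exponents and the sum of two Vandermonde blocks with $k_b=2$ on the crossing sets
$\{1,2,3,5\}$ and $\{4,6,7,8\}$. This is a soliton for $M=2$. The jumps of
$\pa_{t_N}\ln\tau_n$ have the signs $++-+-+--$, with three peaks. By the theorem, every
soliton with $M=2$ and these jumps fails to be regular, while a regular one exists for $M=3$.

In the scalar constrained KP hierarchy a single Wronskian has to be free of zeros, so
total nonnegativity is required and the splitting is not. Lemmas~\ref{lem:corner} and
\ref{lem:nc} use the splitting only to make $\ka\mapsto\ka^n$ monotone. For odd $n$,
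Theorem~\ref{thm:main} therefore holds for scalar Wronskian solutions with $V\subset\cQ$
once (ii) is deleted. We have not determined the least $M$ for the scalar hierarchy
with even $n$.

\section{Special Cases $M=1$ and $M=K=1$}

With one pair of fields $q,r$ the list of regular solitons is fully explicit.

\begin{proposition}
Let $M=1$ and $K\ge1$. Up to the factors in \eqref{wr}, the tau-functions of the regular
generalized solitons are $\tau_a=1$ and
\begin{equation}
\tau_a=\det\bigl(\pa^{\,a+ns+l}f\bigr)_{s,l=0}^{k-1},\qquad
f=\sum_{i=1}^m\gamma_i\phi_{\ka_i},
\label{hankel}
\end{equation}
where $0<k<m$, all $\gamma_i>0$, and the $\ka_i$ are distinct non-zero real numbers of
one sign.
\end{proposition}

\begin{proof}
Formula \eqref{hankel} is \eqref{nc} with one block. Conversely, let $V\ne0$ be reduced and
split nonnegative with $\delta(V)\le1$. By Lemma~\ref{lem:corner} each non-zero summand
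$V_\pm$ has $\delta\ge1$, so only one is present. By the same lemma there is exactly one
corner, so $I=\{1,\dots,k\}$ with $0<k<m$.

The matrix \eqref{Z} has rank one and no zero row or column. With $\lambda_i=\ka_i^n$ this
gives $\Gamma_{ij}=c_id_j/(\lambda_j-\lambda_i)$ for $i\le k<j$, where $c_i,d_j\ne0$. Put
\[
\Omega(\lambda)=\prod_{i\le k}(\lambda-\lambda_i),\qquad
\gamma_i=\frac1{c_i\Omega'(\lambda_i)}\quad(i\le k),\qquad
\gamma_j=\frac{d_j}{\Omega(\lambda_j)}\quad(j>k).
\]
Row $i$ of $\Gamma$ is then $(\gamma_lg_i(\lambda_l))_l$, where
$g_i=c_i\Omega/(\lambda-\lambda_i)$. The $g_i$ span the polynomials of degree less than $k$,
so $V$ is spanned by $f,\pa^nf,\dots,\pa^{n(k-1)}f$. In this basis the minor on a set $I'$
is $\prod_{i\in I'}\gamma_i$ times a Vandermonde determinant of fixed sign. Comparing sets
which differ in one index shows that all $\gamma_i$ have the same sign, which we may take
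to be positive.
\end{proof}

The determinants \eqref{hankel} are Darboux--B\"acklund Wronskians of the type found in
\cite{ANP}, and their analogues for $n=1$ are the resonant Toda solitons of \cite{BK}.
What the proposition adds is that no other regular solitons exist.

Now let $M=K=1$. The product
$h=(1+d\,\psi(p)\chi^*(p^2))(1+c\,\chi(w^2)\psi^*(w))$, with $p^2\neq w^2$, gives
\begin{equation}
\tau_a=1+\frac{cd\,(p/w)^a}{(p^2-w^2)(p-w)}\,\frac{\phi_p}{\phi_w},\qquad a=1,2 .
\label{ex}
\end{equation}
The second example of \cite{AFGZ1} is the case $p=z_2$, $w=-z_1$, $cd=-2z_1^3$. Their time
$t$ is our $-t_2$, and their $\tau^{(0)}_0,\tau^{(0)}_2$ are our $\tau_2,\tau_1$. The
coefficients of the exponential in $\tau_2$ and $\tau_1$ become
\[
\frac{2z_1z_2^2}{(z_1-z_2)(z_1+z_2)^2},\qquad
\frac{-2z_1^2z_2}{(z_1-z_2)(z_1+z_2)^2}.
\]
This solution is regular exactly when $z_1,z_2$ are real and $z_1z_2<0$. Its path is $+-$.
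The fields $q$ and $r$ are then finite, although each grows exponentially at one end of the
$x$-axis.

The first example of \cite{AFGZ1} and the three-soliton solution of \cite{AFGZ2} mix KdV and
KP time dependence through a principal operator. Their reduced spaces contain a function
$\phi_z+b\phi_{-z}$ with $b\ne0$. If such a space were split, it would contain $\phi_z$ and
would not be reduced. So no choice of the positions or of the non-zero coefficients makes
these mixed solutions regular.

All of this refers to real fields and to all flows at once. Other reality conditions, such
as those relating $r_i$ to $\bar q_i$, and regularity under a single flow are not covered.

\section{APPENDIX}

We record the standard Wronskian identities used above. If
$f_j=\sum_i\Gamma_{ji}\phi_{\ka_i}$ for $j=1,\dots,k$, the Cauchy--Binet formula gives
\begin{equation}
\Wr(\pa^af_1,\dots,\pa^af_k)=\sum_{|I|=k}\Gamma_I
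\prod_{\substack{i<j\\ i,j\in I}}(\ka_j-\ka_i)\prod_{i\in I}\ka_i^a\phi_{\ka_i}.
\label{A1}
\end{equation}

Let $[z^{-1}]=(z^{-1},z^{-2}/2,z^{-3}/3,\dots)$. For $f\in\cQ$ we have
$f(t-[z^{-1}])=f-z^{-1}\pa f$ as a series in $1/z$. Inserting this in
$T=\Wr(f_1,\dots,f_k)$ and expanding gives
\begin{equation}
P(z,t):=\frac{\Wr(f_1,\dots,f_k,\phi_z)}{T(t)\,\phi_z}=z^k\,\frac{T(t-[z^{-1}])}{T(t)} .
\label{A2}
\end{equation}
This monic polynomial is the symbol of the operator $y\mapsto\Wr(f_1,\dots,f_k,y)/T$, whose
kernel is the span of the $f_j$. Hence $k$ and the function $T$, known up to a constant
factor, determine that span.

Finally, subtracting from each row of derivatives $\ka$ times the preceding one gives
\begin{equation}
\Wr(\phi_\ka,f_2,\dots,f_k)=\phi_\ka\,\Wr\bigl((\pa-\ka)f_2,\dots,(\pa-\ka)f_k\bigr).
\label{A3}
\end{equation}

\end{document}
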